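\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\End}{\underline{\mathrm{End}}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\crys}{\mathrm{crys}}
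\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Lifting Brauer classes on surfaces in $\Pbb^3$]{Lifting Brauer classes on surfaces in $\Pbb^3$ to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bragg, a K3 surface in characteristic $p$ lifts to characteristic zero together with any given Brauer class.
We prove the same for every smooth surface in $\Pbb^3$, with no restriction on the degree, on $p$, or on the order of the class, and more generally for smooth ample divisors in toric threefolds.
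The proof shows that a suitable moduli stack of surfaces with a projective bundle is a flat local complete intersection over the Witt ring.
We also show that, in every positive characteristic, the statement fails for pairs of Brauer classes on surfaces in $\Pbb^3$, and for a single Brauer class on complete intersection surfaces in $\Pbb^4$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and let $X$ be a smooth projective surface over $k$.
A \textit{lifting} of $X$ is a smooth projective scheme $\tilde X$ over the ring of integers $R$ of a finite extension of $W[1/p]$, together with an identification of its special fiber with $X$.
For $\alpha\in\Br(X)=H^2(X,\Gbb_m)$, a \textit{lifting of $(X,\alpha)$} consists of a lifting $\tilde X$ and a class $\tilde\alpha\in H^2(\tilde X,\Gbb_m)$ which restricts to $\alpha$.
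Liftings of this kind are used to carry results on twisted sheaves from characteristic zero to characteristic $p$; see, for example, \cite{Bra23,BY21}.

\begin{question}\label{q:main}
Suppose that $X$ has a lifting. Does $(X,\alpha)$ have a lifting for every $\alpha\in\Br(X)$?
\end{question}

A class of order prime to $p$ extends to every lifting of $X$, by the proper base change theorem.
Classes of $p$-power order behave differently.
They can vary in a unipotent group of dimension as large as $g=\dim H^2(X,\Ocal_X)$, whereas Brauer classes in characteristic zero have no moduli.
In general, therefore, the lifting of $X$ has to be adapted to $\alpha$.

Bragg \cite{Bra23} answered Question \ref{q:main} affirmatively for K3 surfaces, in analogy with Deligne's theorem on lifting a K3 surface with a line bundle \cite{Del81}.
Li and Zou deduced a corresponding statement for abelian surfaces through the Kummer construction \cite[Section 2.2]{LZ21}.
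In these cases $g=1$, so that extending the class imposes a single equation.
For a surface of degree $d$ in $\Pbb^3$ it imposes $\binom{d-1}{3}$ equations, a number asymptotic to the number of moduli.
To our knowledge, the question was open for these surfaces in every degree $d\geq5$.
We settle it in all degrees.

\begin{theorem}\label{thm:main intro}
Let $X\subset\Pbb^3_k$ be a smooth surface, and let $\alpha\in\Br(X)$.
Then $(X,\alpha)$ has a lifting $(\tilde X,\tilde\alpha)$ such that $\tilde X$ is a hypersurface in $\Pbb^3_R$ and $\tilde\alpha$ has the same order as $\alpha$.
\end{theorem}

\subsection{Statements of the main results}

\subsubsection{Liftability}
Theorem \ref{thm:main intro} is a special case of the following.

\begin{theorem}[Theorem \ref{thm:toric}]\label{thm:toric intro}
Let $X$ be a smooth ample Cartier divisor in a normal projective toric threefold over $k$.
Each of the following objects extends to some lifting of $X$ inside the corresponding toric scheme.
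\begin{enumerate}
\item Any class in the flat cohomology group $H^2(X,\mu_n)$, for any $n\geq1$.
\item Any Brauer class, with its order preserved.
\item Any Azumaya algebra $\Acal$ such that $H^0(X,\Acal\otimes\omega_X)=H^0(X,\omega_X)$.
\end{enumerate}
\end{theorem}

We derive this from a criterion valid for every smooth family of surfaces with $H^1(X,\Ocal_X)=0$.
Write $u(X)$ for the dimension of the unipotent part of the formal Brauer group of $X$.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:criterion intro}
Let $\Xcal\to S$ be a smooth projective family of such surfaces over a smooth $W$-scheme, and let $r\geq1$.
The following are equivalent.
\begin{enumerate}
\item For every point $s\in S_k$, closed or not, we have $r\cdot u(X_{\bar s})\leq\dim\Ocal_{S_k,s}$.
\item For every $s\in S(k)$ and $n\geq 1$, any $r$ classes in $H^2(X_s,\mu_n)$ extend simultaneously to some lifting of $X_s$ in the family.
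\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:criterion intro} runs as follows.
We represent a class in $H^2(X,\mu_n)$ by a torsor under $\SL_N/\mu_n$ which extends whenever the class does.
Such torsors are produced by elementary transformations, as in de Jong's work on the period-index problem \cite{dJ04}.
They form an algebraic stack, whose charts are defined by at most $g$ equations for each class.
The dimension of its fiber over $s$ exceeds the expected one by $r\cdot u(X_{\bar s})$ when $n$ is divisible by a large power of $p$, and by no more than that in general.
Condition (1) thus says that the special fiber of the stack has the expected dimension, and this forces flatness over $W$.
Proving liftability by comparing the number of equations with the dimension in characteristic $p$ is a classical method; see \cite{NO80,Del81}.

To verify (1) for $r=1$ and the family of all smooth surfaces in a linear system, we bound $u(X)$ by the dimension of the nilpotent part of Frobenius on $H^2(X,\Ocal_X)$.
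We then show that this dimension is at least $c$ only in codimension at least $c$ (Theorem \ref{thm:codimension}).
For $c=1$ and $\Pbb^3$, this is the generic invertibility of the Hasse--Witt matrix, proved by Koblitz \cite{Kob75}.
Adolphson and Sperber \cite{AS16} gave another proof of generic invertibility by exhibiting a monomial in the determinant.
We show that the analogous monomials are the initial terms, for a single weight, of all principal minors of all iterates of the Hasse--Witt matrix.

\subsubsection{Non-liftability}
Theorem \ref{thm:main intro} extends neither to two classes nor to codimension two.

\begin{theorem}[Theorems \ref{thm:Fermat} and \ref{thm:ci}]\label{thm:negative intro}
Assume that $k$ is uncountable.
\begin{enumerate}
\item Let $d\geq18$ be a divisor of $p^e+1$ for some $e\geq1$. The Fermat surface of degree $d$ carries two Brauer classes which do not both extend to any one of its liftings.
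\item Let $d=p^e+1\geq33$, and let $a_0,\ldots,a_4\in k$ be distinct. The smooth surface
\[X=\Bigl\{\sum_{i=0}^4z_i^d=\sum_{i=0}^4a_iz_i^d=0\Bigr\}\subset\Pbb^4_k\]
carries a Brauer class $\alpha$ such that $(X,\alpha)$ has no lifting.
\end{enumerate}
\end{theorem}

\begin{remark}
For countable $k$ we prove Theorem \ref{thm:negative intro} only for liftings which preserve the orders of the classes.
We do not claim that the bounds $18$ and $33$ are optimal, and we obtain no bound on the ramification of $R$ in Theorem \ref{thm:main intro}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:formal} contains the facts on formal Brauer groups that we need.

In Section \ref{sec:twisted}, we replace classes in $H^2(X,\mu_n)$ by torsors with the same obstructions.

In Section \ref{sec:criterion}, we study the moduli stack of these torsors and prove Theorem \ref{thm:criterion intro}.

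In Section \ref{sec:toric}, we reduce Theorem \ref{thm:toric intro} to a codimension bound and prove that bound.

In Section \ref{sec:negative}, we construct the examples of Theorem \ref{thm:negative intro}.

\subsection{Convention}
\begin{itemize}
\item From now on, a \textit{surface} is a smooth connected projective variety $X$ of dimension two over an algebraically closed field such that $H^1(X,\Ocal_X)=0$. We put $g=\dim H^2(X,\Ocal_X)$.
\item Cohomology with coefficients in a group scheme is fppf cohomology.
\item We put $K=W[1/p]$. The letter $R$ denotes the ring of integers of a finite extension of $K$. We recall that every complete noetherian local flat $W$-algebra with residue field $k$ admits a local $W$-homomorphism to some $R$.
\item For a point $s$ of a scheme, $\bar s$ denotes a geometric point above $s$.
\item Slopes are counted with multiplicity.
\end{itemize}

\section{Preliminaries on formal Brauer groups}\label{sec:formal}
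Let $X$ be a surface over $k$.
For an artinian local $k$-algebra $A$ with residue field $k$, put
\[\Phi_X(A)=\Ker\bigl(H^2(X_A,\Gbb_m)\to H^2(X,\Gbb_m)\bigr).\]

\begin{theorem}[{\cite[II.2.12, II.4.3]{AM77}, \cite[II.2.13, II.3.5]{Ill79}}]\label{thm:AM}
The following hold.
\begin{enumerate}
\item The functor $\Phi_X$ is a smooth commutative formal group of dimension $g$, with Cartier module $M=H^2(X,W\Ocal_X)$.
The operator $V$ is injective on $M$, we have $M/VM=H^2(X,\Ocal_X)$, and $F$ induces the Frobenius of $H^2(X,\Ocal_X)$.
\item The torsion submodule $M_{\tors}$ is killed by a power of $p$, and $M'=M/M_{\tors}$ is a finite free $W$-module.
The isocrystal $M'[1/p]$ is the part of slopes $<1$ of $H^2_{\crys}(X/W)[1/p]$.
\end{enumerate}
\end{theorem}

\begin{definition}
We put $u(X)=\dim_kM_{\tors}/VM_{\tors}$.
We let $c(X)$ be the dimension of the largest subspace of $H^2(X,\Ocal_X)$ on which Frobenius is nilpotent.
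\end{definition}

By $\dim\Phi_X[n]$ we mean the Krull dimension of the complete local ring which pro-represents the kernel of multiplication by $n$.

\begin{lemma}\label{lem:u}
The following hold.
\begin{enumerate}
\item We have $\dim\Phi_X[n]\leq u(X)$, with equality if $n$ is divisible by a sufficiently large power of $p$.
\item We have $u(X)\leq c(X)$.
\item We have $u(X)=g-\sum_{\lambda<1}(1-\lambda)$, where $\lambda$ runs over the slopes $<1$ of $H^2_{\crys}(X/W)[1/p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $FV=p$, the operator $V$ is injective on $M'$.
Hence the sequence
\begin{equation}\label{eq:tangent}
0\to M_{\tors}/VM_{\tors}\to H^2(X,\Ocal_X)\to M'/VM'\to0
\end{equation}
is exact.
The length of $M'/VM'$ is the sum of the slopes of $V=pF^{-1}$, which proves (3).

Suppose that $p^j$ kills $M_{\tors}$.
As $V^jF^j=p^j$ and $V$ is injective, $F^j$ kills $M_{\tors}$.
Together with \eqref{eq:tangent}, this proves (2).

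The submodule $M_{\tors}=M[p^j]$ is $V$-adically closed, so $M_{\tors}$ and $M'$ are the Cartier modules of smooth formal groups $\Phi''$ and $\Phi'$.
By \eqref{eq:tangent}, the homomorphism $\Phi_X\to\Phi'$ is formally smooth with kernel $\Phi''$.
The group $\Phi''$ has dimension $u(X)$ and is killed by $p^j$, and $\Phi'$ has finite height.
Now $\Phi_X[n]$ is contained in the preimage of the finite group scheme $\Phi'[n]$, and it contains $\Phi''$ if $p^j$ divides $n$.
This proves (1).
\end{proof}

The next lemma is standard; compare \cite{Bra23}.

\begin{lemma}\label{lem:deformation of class}
For $\xi\in H^2(X,\mu_n)$, the functor
\[A\mapsto\{\xi'\in H^2(X_A,\mu_n)\mid \xi'|_X=\xi\}\]
on artinian local $k$-algebras with residue field $k$ is isomorphic to $\Phi_X[n]$.
\end{lemma}
\begin{proof}
Subtracting the pullback of $\xi$ along $X_A\to X$, we may assume that $\xi=0$.
This pullback splits the restriction from $X_A$ to $X$, so the kernels of restriction form an exact subsequence of the Kummer sequence of $X_A$.
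The kernel of $\Pic(X_A)\to\Pic(X)$ is zero because $H^1(X,\Ocal_X)=0$.
The lemma follows.
\end{proof}

The following result will be needed only in Section \ref{sec:negative}.

\begin{proposition}\label{prop:BO}
Let $n$ be a power of $p$, and assume that $\Pic(X)$ is torsion-free.
Let $\pi\colon X\to\Spec k$ be the structure morphism.
Then the fppf sheaf $H_n=R^2\pi_*\mu_n$ is an affine group scheme of finite type over $k$, and $H_n(A)=H^2(X_A,\mu_n)$ for every artinian local $k$-algebra $A$ with residue field $k$.
In particular, $\dim H_n=\dim\Phi_X[n]$.
\end{proposition}
\begin{proof}
The first assertion is a theorem of Bragg and Olsson \cite[Corollary 1.6]{BO21}.
We have $\pi_*\mu_n=\mu_n$.
Moreover $R^1\pi_*\mu_n=\Pic_{X/k}[n]=0$, since the Picard scheme is \'etale and $\Pic(X)$ is torsion-free.
The Kummer sequence gives $H^i(\Spec A,\mu_n)=0$ for $i\geq2$.
The second assertion now follows from the Leray spectral sequence, and the last from Lemma \ref{lem:deformation of class}.
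\end{proof}

\section{Preliminaries on twisted vector bundles}\label{sec:twisted}
Fix $n\geq1$.
For a multiple $N\geq2$ of $n$, put $G_N=\SL_N/\mu_n$.
This is a semisimple group scheme over $\Zbb$, and in particular it is smooth and affine.
Let $P$ be a $G_N$-torsor on a scheme $T$.
We write $\delta(P)\in H^2(T,\mu_n)$ for the class of the gerbe of liftings of $P$ to an $\SL_N$-torsor.
We write $\ad(P)$ and $\slf(P)$ for the vector bundles associated with the conjugation actions of $G_N$ on $\Lie G_N$ and on $\slf_N$.

We recall the description of these torsors by twisted sheaves; see \cite{Lie07} for the formalism.
Let $\Gcal\to T$ be a $\mu_n$-gerbe.
Quasi-coherent sheaves on $\Gcal$ on which the inertia $\mu_n$ acts trivially are identified with quasi-coherent sheaves on $T$, and this identification preserves cohomology.
A vector bundle on $\Gcal$ is \textit{twisted} if $\mu_n$ acts on it through the standard character.
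Let $E$ be a twisted vector bundle of rank $N$ with a trivialization of $\det E$.
The associated $G_N$-torsor on $\Gcal$ descends to a torsor $P$ on $T$, and $E$ identifies $\Gcal$ with the gerbe of liftings of $P$.
Thus $\delta(P)=[\Gcal]$, and $\slf(P)$ is the sheaf of trace-free endomorphisms of $E$.
Every $P$ arises in this way from the tautological bundle on its gerbe of liftings.

\begin{definition}
A $G_N$-torsor $P$ on a surface $X$ is \textit{good} if $H^2(X,\slf(P))=0$.
\end{definition}

\begin{remark}\label{rem:good}
Let $\Acal=\End(E)$ be the Azumaya algebra associated with $P$.
The trace pairing identifies the dual of $\slf(P)$ with $\Acal/\Ocal_X$.
By Serre duality and the vanishing of $H^1(X,\omega_X)$, the torsor $P$ is good if and only if $H^0(X,\Acal\otimes\omega_X)=H^0(X,\omega_X)$.
\end{remark}

\begin{lemma}\label{lem:h2}
Let $P$ be a good torsor on a surface $X$ over $k$.
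Then $\dim H^2(X,\ad(P))$ is the dimension of the tangent space of $\Phi_X[n]$.
That is, it equals $g$ if $p$ divides $n$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The map $\slf_N\to\Lie G_N$ over $k$ has kernel $\Lie\mu_n$, and its source and target have the same dimension.
If $p\nmid n$, it is an isomorphism.
If $p\mid n$, its cokernel is one-dimensional, hence a trivial representation of $G_N$.
In that case there is an exact sequence $\slf(P)\to\ad(P)\to\Ocal_X\to0$, and we conclude by the right exactness of $H^2(X,-)$.
\end{proof}

\begin{lemma}\label{lem:relative smoothness}
Let $A'\to A$ be a surjection of artinian local $W$-algebras with residue field $k$, and let $X'$ be a smooth proper $A'$-scheme whose closed fiber is a surface $X$.
Let $P$ be a $G_N$-torsor on $X'_A$ such that $P|_X$ is good.
If $\xi'\in H^2(X',\mu_n)$ restricts to $\delta(P)$, then $P$ extends to a torsor $P'$ on $X'$ with $\delta(P')=\xi'$.
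\end{lemma}
\begin{proof}
We may assume that the kernel $I$ of $A'\to A$ is killed by the maximal ideal.
Let $\Gcal'\to X'$ be a gerbe of class $\xi'$; it is flat over $A'$.
Choose an isomorphism between $\Gcal'_A$ and the gerbe of liftings of $P$.
Then $P$ comes from a twisted vector bundle $E$ on $\Gcal'_A$ with trivialized determinant.
The obstruction to extending $E$ and the trivialization to $\Gcal'$ lies in $H^2(X,\slf(P|_X))\otimes_kI=0$.
Any extension is again twisted, by Nakayama's lemma applied to its other eigensheaves for $\mu_n$.
It defines the required torsor $P'$.
\end{proof}

The following lemma is a form of de Jong's method of killing obstructions by elementary transformations \cite{dJ04}.
We give a proof which works in every characteristic and controls the determinant.

\begin{lemma}\label{lem:existence}
For every surface $X$ and every $\xi\in H^2(X,\mu_n)$, there exist $N$ and a good $G_N$-torsor $P$ with $\delta(P)=\xi$.
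\end{lemma}
\begin{proof}
Let $\Gcal$ be a gerbe of class $\xi$.
Every class in $H^2(X,\Gbb_m)$ is represented by an Azumaya algebra \cite[Corollaire 2.2]{Gro68}, so there is a non-zero twisted vector bundle $E_0$ on $\Gcal$.
Passing to a direct sum of copies of $E_0$, we may assume that its rank $N$ is at least $2$ and divisible by $n$.
Then $\det E_0$ and $\Acal=\End(E_0)$ are sheaves on $X$.
Tensoring $E_0$ with a high power of an ample line bundle does not change $\Acal$.
Hence we may assume that $\det E_0\cong\Ocal_X(C)$ for a smooth connected curve $C$ such that
\begin{equation}\label{eq:vanishing}
H^0\bigl(X,(\Acal/\Ocal_X)\otimes\omega_X(-C)\bigr)=0.
\end{equation}
By Tsen's theorem there is a twisted line bundle on $\Gcal|_C$.
After tensoring with its inverse, we regard $E_0|_C$ as a vector bundle on $C$.

There exist finitely many distinct points $x_i\in C$ and hyperplanes $L_i$ in the fibers of $E_0|_C$ at $x_i$ with the following properties.
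\begin{enumerate}
\item[(a)] A section of $(\Acal\otimes\omega_X(C))|_C$ which kills every $L_i$ is zero.
\item[(b)] A section of $(\Acal\otimes\omega_X)|_C$ which preserves every $L_i$ is scalar.
\end{enumerate}
Indeed, the conditions imposed by the $L_i$ are linear conditions on finite-dimensional spaces of sections.
A non-zero (resp.\ non-scalar) section is non-zero (resp.\ non-scalar) at a point not yet chosen, and at that point there is a hyperplane which it does not kill (resp.\ preserve).
Adding this point and this hyperplane lowers the dimension of the space of solutions, so the process stops.

The projective bundle of hyperplanes of $E_0|_C$ is trivial on an affine open set containing all the $x_i$.
It therefore has a rational section passing through the $L_i$, and this section extends to $C$.
Let $L\subset E_0|_C$ be the resulting subbundle of corank one, and let $E\subset E_0$ be the preimage of $L$.
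Then $E$ is a twisted vector bundle, and $\det E\cong(\det E_0)(-C)$ is trivial.

By Remark \ref{rem:good}, it remains to show that every $\varphi\in H^0(X,\End(E)\otimes\omega_X)$ is scalar.
Since $E_0(-C)\subset E\subset E_0$, we can view $\varphi$ as a section of $\Acal\otimes\omega_X(C)$.
Its restriction to $C$ kills $L$, because $\varphi(E)\subset E_0\otimes\omega_X$.
By (a) this restriction is zero, so $\varphi$ is a section of $\Acal\otimes\omega_X$.
As such it preserves $E$, hence $L$, and so it is scalar along $C$ by (b).
By \eqref{eq:vanishing}, it is scalar.
\end{proof}

\section{A criterion for liftability}\label{sec:criterion}
Let $S$ be a smooth $W$-scheme of finite type and of pure relative dimension $m$.
Let $\Xcal\to S$ be a smooth projective morphism whose geometric fibers are surfaces, and fix $r\geq1$.

\begin{definition}
Let $s\in S(k)$.
A tuple $\xi\in H^2(X_s,\mu_n)^r$ \textit{lifts in the family} if there exist $R$ and a point $\tilde s\in S(R)$ lifting $s$ such that $\xi$ is the restriction of an element of $H^2(X_{\tilde s},\mu_n)^r$.
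\end{definition}

\subsection{The stack of good torsors}
The stack which assigns to an $S$-scheme $T$ the groupoid of $G_N$-torsors on $\Xcal_T$ is algebraic and locally of finite type over $S$ \cite[Theorem 1.2]{HR19}.
By semicontinuity, the torsors which are good on all geometric fibers form an open substack.
Let $\Ucal_n$ be the disjoint union of these open substacks over all $N$, and let $\Ucal_n^r$ be its $r$-fold fiber product over $S$.

For a geometric point $P=(P_1,\ldots,P_r)$ of $\Ucal_n^r$, put
\[\delta(P)=(\delta(P_1),\ldots,\delta(P_r)),\qquad \ad(P)=\bigoplus_i\ad(P_i),\qquad v(P)=-\chi(\ad(P)).\]
The function $v$ is locally constant.

\begin{definition}
A \textit{chart} is a smooth morphism $U\to\Ucal_n^r$ of constant relative dimension $\rho$, where $U$ is a $W$-scheme of finite type on which $v$ is constant.
We put $\nu=\rho+v$.
\end{definition}

\begin{proposition}\label{prop:chart}
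Let $U$ be a chart.
\begin{enumerate}
\item For $y\in U(k)$, there is an isomorphism
\[\hat\Ocal_{U,y}\cong W[[t_1,\ldots,t_m,x_1,\ldots,x_a]]/(F_1,\ldots,F_b)\quad\text{with}\quad a-b=\nu.\]
\item For $s\in S_k$, every irreducible component of $U_{\bar s}$ has dimension $\nu+r\dim\Phi_{X_{\bar s}}[n]$.
\item Every irreducible component of $U_K$ has dimension $m+\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(s,P)$ be the image of $y$, and put $h^i=\dim H^i(X_s,\ad(P))$.
The groups $G_N$ are smooth.
Hence the infinitesimal automorphisms, the first-order deformations, and the obstructions of $P$ relative to $S$ are given by $H^i(X_s,\ad(P))$ for $i=0,1,2$.
In particular, the hull of $P$ is a quotient of a power series ring in $h^1$ variables over $\hat\Ocal_{S,s}=W[[t_1,\ldots,t_m]]$ by $h^2$ elements.
The ring $\hat\Ocal_{U,y}$ is a power series ring over this hull.
By the exact sequence
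\[0\to H^0(X_s,\ad(P))\to T_{U/\Ucal_n^r,y}\to T_{U/S,y}\to H^1(X_s,\ad(P))\to0,\]
the space $T_{U/S,y}$ has dimension $a=\rho-h^0+h^1$.
This proves (1) with $b=h^2$.

For (2), we may enlarge $k$ and assume that $s\in S(k)$.
Let $y\in U_s(k)$, and keep the above notation.
By Lemmas \ref{lem:deformation of class} and \ref{lem:relative smoothness}, the map $\delta$ defines a formally smooth morphism from the completion of $U_s$ at $y$ to $\Phi_{X_s}[n]^r$.
By Lemma \ref{lem:h2}, the tangent space of the target has dimension $h^2$.
The relative dimension of the morphism is therefore $a-h^2=\nu$, which proves (2).

In characteristic zero we have $\ad(P_i)=\slf(P_i)$, so that $h^2=0$.
Thus $U_K\to S_K$ is smooth of relative dimension $\nu$, which proves (3).
\end{proof}

For a chart $U$, let $U^{\fl}$ be the scheme-theoretic closure of $U_K$ in $U$.
It is flat over $W$, so Proposition \ref{prop:chart} (3) gives
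\begin{equation}\label{eq:flat closure}
\dim (U^{\fl})_k\leq m+\nu.
\end{equation}

\begin{lemma}\label{lem:flat closure}
Let $y\in U(k)$ have image $(s,P)$. The following are equivalent.
\begin{enumerate}
\item The point $y$ lies in $U^{\fl}$.
\item For some $R$ and some $\tilde s\in S(R)$ lifting $s$, the torsors $P_1,\ldots,P_r$ extend to $X_{\tilde s}$.
\item The tuple $\delta(P)$ lifts in the family.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds, the complete local ring of $U^{\fl}$ at $y$ is flat over $W$.
Hence $y$ lifts to a point of $U(R)$ for some $R$, which gives (2).
Applying $\delta$, we see that (2) implies (3).

Assume (3), and let $\tilde\xi$ be a tuple on $X_{\tilde s}$ which restricts to $\delta(P)$.
Let $\varpi$ be a uniformizer of $R$.
By Lemma \ref{lem:relative smoothness}, we can extend $P$ compatibly over all the rings $R/\varpi^i$, with classes the reductions of $\tilde\xi$.
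Since $U\to\Ucal_n^r$ is smooth, these extensions come from compatible points of $U(R/\varpi^i)$ lifting $y$.
We obtain a local $W$-homomorphism $\Ocal_{U,y}\to R$.
Thus $y$ is a specialization of a point of $U_K$, which is (1).
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item For every point $s\in S_k$, we have $r\cdot u(X_{\bar s})\leq\dim\Ocal_{S_k,s}$.
\item For every $n$, the stack $\Ucal_n^r$ is flat and a local complete intersection over $W$.
\item For every $n$ and every $s\in S(k)$, every element of $H^2(X_s,\mu_n)^r$ lifts in the family.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $U$ be a chart.
Let $Z$ be an irreducible component of $U_k$, and let $s\in S_k$ be the image of its generic point.
By Proposition \ref{prop:chart} (2) and Lemma \ref{lem:u} (1),
\[\dim Z\leq(m-\dim\Ocal_{S_k,s})+\nu+r\cdot u(X_{\bar s})\leq m+\nu.\]
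Let $y\in U(k)$, and take the presentation in Proposition \ref{prop:chart} (1).
The regular local ring $W[[t,x]]$ has dimension $1+m+a$, and its quotient by the $b+1$ elements $F_1,\ldots,F_b,p$ has dimension at most $m+a-b$.
These elements therefore form a regular sequence.
Thus $U$ is flat and a local complete intersection over $W$ at every closed point of $U_k$, and hence along $U_k$.
As $U_K$ is smooth, (2) follows.

If (2) holds, then $U^{\fl}=U$ for every chart.
So (3) follows from Lemmas \ref{lem:existence} and \ref{lem:flat closure}.

Finally, suppose that (1) fails at $s$.
Choose $n$ with $\dim\Phi_{X_{\bar s}}[n]=u(X_{\bar s})$.
By Lemma \ref{lem:existence}, there is a chart $U$ whose fiber over $s$ is non-empty.
By Proposition \ref{prop:chart} (2),
\[\dim U_k\geq(m-\dim\Ocal_{S_k,s})+\nu+r\cdot u(X_{\bar s})>m+\nu.\]
By \eqref{eq:flat closure}, some point of $U(k)$ lies outside $U^{\fl}$.
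Lemma \ref{lem:flat closure} then shows that (3) fails.
\end{proof}

\begin{example}
Take $S=\Spec W$.
The theorem says that all classes in all the groups $H^2(X,\mu_n)$ extend to a given lifting of $X$ over $W$, after finite extensions of $W$, if and only if $u(X)=0$.
\end{example}

\section{Liftability for surfaces in toric threefolds}\label{sec:toric}

\subsection{Main theorem and reduction to a codimension bound}
Let $\Delta\subset\Rbb^3$ be a three-dimensional polytope with vertices in $\Zbb^3$.
Let $\Ycal$ be the associated projective toric scheme over $W$, with its ample line bundle $\Ocal(1)$, and put $Y=\Ycal_k$.
Every normal projective toric threefold over $k$ with an ample line bundle arises in this way.
The global sections of $\Ocal(1)$ are the Laurent polynomials
\[f=\sum_{a\in\Delta\cap\Zbb^3}t_ax^a.\]
Let $S\subset\Spec W[t_a\mid a\in\Delta\cap\Zbb^3]$ be the open subscheme over which the zero scheme of $f$ in $\Ycal$ is smooth of relative dimension two, and let $\Xcal\to S$ be this zero scheme.

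We recall the cohomology of line bundles on $Y$; see \cite[Section 6.3]{BH93}.
We have $H^i(Y,\Ocal_Y)=0$ for $i>0$, and $H^i(Y,\Ocal(-j))=0$ for $i<3$ and $j>0$.
For $j>0$, the space $H^3(Y,\Ocal(-j))$ is the quotient of the space of Laurent polynomials by the span of the monomials $x^{-a}$ with $a$ not in the interior of $j\Delta$.
Frobenius and multiplication by sections are induced by the corresponding operations on Laurent polynomials.
The vanishing statements show that the geometric fibers of $\Xcal\to S$ are connected and satisfy $H^1(X,\Ocal_X)=0$.
Thus Section \ref{sec:criterion} applies.

\begin{theorem}\label{thm:toric}
For every $n\geq1$, the stack $\Ucal_n$ associated with $\Xcal\to S$ is flat and a local complete intersection over $W$.
Moreover, let $s\in S(k)$ and $X=X_s$.
Each of the following objects extends to $X_{\tilde s}$ for some $R$ and some $\tilde s\in S(R)$ lifting $s$.
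\begin{enumerate}
\item Any class in $H^2(X,\mu_n)$.
\item Any class in $\Br(X)$, with its order preserved.
\item Any Azumaya algebra $\Acal$ such that $H^0(X,\Acal\otimes\omega_X)=H^0(X,\omega_X)$.
\end{enumerate}
\end{theorem}

We deduce this from the following estimate.

\begin{theorem}\label{thm:codimension}
For every point $s\in S_k$, we have $c(X_{\bar s})\leq\dim\Ocal_{S_k,s}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:toric}, assuming Theorem \ref{thm:codimension}]
By Lemma \ref{lem:u} (2), condition (1) of Theorem \ref{thm:criterion} holds for $r=1$.
This gives the first assertion and (1).

Let $\alpha\in\Br(X)$ have order $n$.
It is the image of a class $\xi\in H^2(X,\mu_n)$.
An extension of $\xi$ maps to a Brauer class which is killed by $n$ and restricts to $\alpha$, and which therefore has order $n$.
This proves (2).

For (3), let $N\geq2$ be the degree of $\Acal$, and take $n=N$.
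Then $G_N=\PGL_N$, and $\Acal$ corresponds to a good torsor by Remark \ref{rem:good}.
As $\Ucal_N$ is flat over $W$, this torsor extends by Lemma \ref{lem:flat closure}.
\end{proof}

Theorem \ref{thm:main intro} is the case in which $\Delta$ is a multiple of the standard simplex.

\subsection{Proof of Theorem \ref{thm:codimension}}
Let $I$ be the set of lattice points in the interior of $\Delta$.
For $q=p^e$, define a square matrix $M_q$ with entries in $k[t_a\mid a\in\Delta\cap\Zbb^3]$ by
\[(M_q)_{a,b}=\text{the coefficient of $x^{qa-b}$ in $f^{q-1}$}\qquad(a,b\in I).\]
The following description is well known; for projective space see \cite[2.3.7.14]{Kat72}.

\begin{lemma}\label{lem:matrix}
For $s\in S_k$, we have $\dim H^2(X_{\bar s},\Ocal)=\#I$, and the rank of the $e$-th power of Frobenius on $H^2(X_{\bar s},\Ocal)$ equals the rank of $M_q(s)$.
\end{lemma}
\begin{proof}
We may assume that $s\in S(k)$.
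The sequence
\[0\to\Ocal(-1)\xrightarrow{f}\Ocal_Y\to\Ocal_{X_s}\to0\]
identifies $H^2(X_s,\Ocal)$ with $H^3(Y,\Ocal(-1))$, which has the basis $(x^{-a})_{a\in I}$.
Under this identification, the $e$-th power of Frobenius is $\eta\mapsto f^{q-1}\eta^q$.
It sends $x^{-a}$ to $\sum_{b\in I}(M_q)_{a,b}(s)\,x^{-b}$.
\end{proof}

Give the variable $t_a$ the weight $|a|^2$, where $|\cdot|$ is the Euclidean norm.
The \textit{initial form} of a non-zero polynomial is the sum of its terms of least weight.

\begin{lemma}\label{lem:initial}
For every subset $J\subset I$, the initial form of the principal minor $\det\bigl((M_q)_{a,b}\bigr)_{a,b\in J}$ is $\prod_{a\in J}t_a^{q-1}$.
\end{lemma}
\begin{proof}
A monomial occurring in $(M_q)_{a,b}$ has the form $t_{a_1}\cdots t_{a_{q-1}}$, where $a_1+\cdots+a_{q-1}+b=qa$.
This relation implies
\[\sum_{i=1}^{q-1}|a_i|^2+|b|^2-q|a|^2=\sum_{i=1}^{q-1}|a_i-a|^2+|b-a|^2.\]
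Hence the weight of the monomial is at least $q|a|^2-|b|^2$, with equality only if $b$ and all the $a_i$ are equal to $a$.

Let $\sigma$ be a permutation of $J$.
Summing over $a\in J$, we find that every monomial in $\prod_{a\in J}(M_q)_{a,\sigma(a)}$ has weight at least $(q-1)\sum_{a\in J}|a|^2$.
Equality holds only if $\sigma$ is the identity and the monomial $t_a^{q-1}$ is taken from each factor.
This monomial has coefficient $1$ in $(M_q)_{a,a}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codimension}]
Put $g=\#I$ and $c=c(X_{\bar s})$.
We may assume that $c\geq1$.
Take $q=p^g$.
By Lemma \ref{lem:matrix}, the matrix $M_q(s)$ has rank $g-c$.
Thus $s$ lies in the zero set of the ideal $\mathfrak a$ generated by the minors of $M_q$ of size $g-c+1$, and it suffices to show that this zero set has codimension at least $c$.

Let $\mathfrak a_0$ be the ideal spanned by the initial forms of the elements of $\mathfrak a$.
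The entries of $M_q$ are homogeneous of degree $q-1$ for the usual grading, so $\mathfrak a$ is homogeneous.
In each degree, $\mathfrak a_0$ is the associated graded space of $\mathfrak a$ for the weight filtration.
Hence $\mathfrak a$ and $\mathfrak a_0$ have the same Hilbert function, and their zero sets have the same dimension.

By Lemma \ref{lem:initial}, the ideal $\mathfrak a_0$ contains $\prod_{a\in J}t_a^{q-1}$ for every $J\subset I$ with $\#J=g-c+1$.
At any point of its zero set, at least $c$ of the coordinates $t_a$ with $a\in I$ must therefore vanish.
So this zero set is contained in a finite union of linear subspaces of codimension $c$.
\end{proof}

\section{Non-liftable Brauer classes}\label{sec:negative}

\subsection{Reduction to a lower bound for $u(X)$}
A Brauer class has several preimages in $H^2(X,\mu_n)$, and it might have a lifting of larger order.
For these reasons we need a refinement of the last part of the proof of Theorem \ref{thm:criterion}.

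\begin{proposition}\label{prop:negative}
Let $\Xcal\to S$ be as in Section \ref{sec:criterion}, and let a smooth affine group scheme $\Gamma$ over $W$ act compatibly on $\Xcal$ and $S$.
Let $s\in S(k)$, let $O\subset S_k$ be its orbit, and put $X=X_s$.
Assume the following.
\begin{enumerate}
\item[(a)] The group $\Pic(X)$ is torsion-free.
\item[(b)] Every lifting of $X$ is isomorphic, as a lifting, to $X_{\tilde s}$ for some $\tilde s\in S(R)$ lifting $s$.
\item[(c)] We have $r\cdot u(X)>m-\dim O$.
\end{enumerate}
Then there exist $\alpha_1,\ldots,\alpha_r\in\Br(X)$ of $p$-power order which do not extend simultaneously, with their orders preserved, to any lifting of $X$.
If $k$ is uncountable, they can be chosen so that they do not extend simultaneously to any lifting of $X$.
\end{proposition}
\begin{proof}
Put $u=u(X)$.
In this proof, $n$ and $n'$ denote powers of $p$ which are large enough for equality to hold in Lemma \ref{lem:u} (1).
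By Proposition \ref{prop:BO}, the group scheme $H_n^r$ has dimension $ru$.

\begin{description}
\item[Claim] The elements of $H_n^r(k)=H^2(X,\mu_n)^r$ which lift in the family lie in a closed subset of dimension less than $ru$.
\end{description}

Let $\Zcal$ be the special fiber of the closure of $(\Ucal_n^r)_K$ in $\Ucal_n^r$.
It is stable under $\Gamma_k$, since $\Gamma$ is flat over $W$.
We work on the open and closed substack on which $v$ takes a given value.
There we have $\dim\Zcal\leq m+v$ by \eqref{eq:flat closure}.
The pullback of $\Zcal$ along the faithfully flat orbit map $\Gamma_k\to O$ is $\Gamma_k\times\Zcal_s$.
Hence $\dim O+\dim\Zcal_s\leq m+v$, and (c) gives $\dim\Zcal_s<v+ru$.
On the other hand, $(\Ucal_n^r)_s$ has pure dimension $v+ru$ by Proposition \ref{prop:chart} (2).
Thus $\Zcal_s$ is nowhere dense in $(\Ucal_n^r)_s$.

The morphism $\delta\colon(\Ucal_n^r)_s\to H_n^r$ is smooth by Lemma \ref{lem:relative smoothness} and surjective by Lemma \ref{lem:existence}.
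So the image of the complement of $\Zcal_s$ is open and dense.
By Lemma \ref{lem:flat closure}, no $k$-point of this image lifts in the family.
This proves the claim.

The map $H_n(k)\to\Br(X)[n]$ is surjective, and its kernel $\Pic(X)/n$ is finite.
Let $B_n\subset H_n^r(k)$ be the set of tuples whose image in $\Br(X)^r$ extends to a tuple of $n$-torsion classes on some lifting of $X$.
By (b) and the Kummer sequence on the lifting, every element of $B_n$ differs by an element of $(\Pic(X)/n)^r$ from a tuple which lifts in the family.
By the claim, the closure of $B_n$ has dimension less than $ru$.
The image of any element outside $B_n$ has the first required property.

Now let $k$ be uncountable, and fix $n$.
For $n'\geq n$, the homomorphism $H_n^r\to H_{n'}^r$ is compatible with the maps to $\Br(X)^r$, so it has finite kernel.
The preimage of the closure of $B_{n'}$ therefore has dimension less than $ru$.
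Choose a $k$-point of $H_n^r$ outside these countably many preimages, and let $(\alpha_1,\ldots,\alpha_r)$ be its image in $\Br(X)^r$.
Suppose that all the $\alpha_i$ extend to a lifting $\tilde X$.
As $\tilde X$ is regular, the group $H^2(\tilde X,\Gbb_m)$ is torsion \cite[Proposition 1.4]{Gro68}.
The $p$-primary components of the extensions still restrict to the $\alpha_i$, and they are killed by some $n'$.
This contradicts the choice of the point.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $X\subset\Pbb^l_k$ be a smooth complete intersection surface with $\omega_X\cong\Ocal_X(a)$ and $a\geq1$.
Then $\Pic(X)$ is torsion-free.
Moreover, every lifting of $X$ is a complete intersection in $\Pbb^l_R$, defined by liftings of the given equations of $X$.
\end{lemma}
\begin{proof}
The first assertion is \cite[Th\'eor\`eme 1.8]{Del73}.
The second is well known, and we recall the argument.
We have $H^1(X,\Ocal(j))=0$ for all $j$, and $X$ is projectively normal.
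The map $H^2(X,\Ocal)\to H^2(X,\Ocal(1))^{l+1}$ given by the coordinates is dual to the surjection $H^0(X,\Ocal(a-1))^{l+1}\to H^0(X,\Ocal(a))$, so it is injective.
The Euler sequence then gives $H^1(X,T_{\Pbb^l}|_X)=0$.
Hence, for any lifting $\tilde X$, the embedding of $X$ extends to all infinitesimal neighborhoods of $X$ in $\tilde X$.
By Grothendieck's existence theorem, it extends to $\tilde X$.

The modules $H^0(\tilde X,\Ocal(j))$ are free and commute with reduction to $k$.
By Nakayama's lemma, they are quotients of $H^0(\Pbb^l_R,\Ocal(j))$.
So the equations of $X$ lift to forms vanishing on $\tilde X$.
These forms define a scheme containing $\tilde X$ with the same special fiber, and it equals $\tilde X$ because $\tilde X$ is flat over $R$.
\end{proof}

\subsection{Two classes on a Fermat surface}

\begin{theorem}\label{thm:Fermat}
Let $d\geq18$ be a divisor of $p^e+1$ for some $e\geq1$, and let $X\subset\Pbb^3_k$ be the surface $z_0^d+z_1^d+z_2^d+z_3^d=0$.
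Then the conclusions of Proposition \ref{prop:negative} hold for $X$ with $r=2$.
\end{theorem}
\begin{proof}
Let $S$ be the space of forms of degree $d$ defining smooth surfaces, so that $m=\binom{d+3}{3}$, and let $\Gamma=\GL_4$.
Conditions (a) and (b) hold by Lemma \ref{lem:ci}.
Since $X$ is of general type, $\Aut(X)$ is finite.
Hence the stabilizer of the equation of $X$ is finite, and $\dim O=16$.

As $d$ divides $p^e+1$, the Picard number of $X$ equals its second Betti number \cite{SK79}.
All slopes of $H^2_{\crys}(X/W)[1/p]$ are therefore equal to $1$, and Lemma \ref{lem:u} (3) gives $u(X)=\binom{d-1}{3}$.
Finally,
\[2\binom{d-1}{3}-\binom{d+3}{3}+16=\frac{d^3-18d^2+11d+78}{6}\]
is positive for $d\geq18$, which is condition (c).
\end{proof}

\subsection{One class on a complete intersection}
Let $d=p^e+1$ with $e\geq1$, let $a_0,\ldots,a_4\in k$ be distinct, and put
\[X=\Bigl\{\sum_{i=0}^4z_i^d=\sum_{i=0}^4a_iz_i^d=0\Bigr\}\subset\Pbb^4_k.\]
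We estimate $u(X)$ by comparing $H^2(X)$ with the exterior square of the cohomology of a curve, as in Terasoma's study of such complete intersections \cite{Ter88}.

\begin{proposition}\label{prop:lower bound}
The scheme $X$ is a smooth surface, and
\[u(X)\geq3\binom{d-1}{4}+5\binom{d-1}{3}.\]
\end{proposition}
\begin{proof}
For $i=1,2$, let $V_i\subset k^5$ be the space of vectors $(\varphi(a_0),\ldots,\varphi(a_4))$, where $\varphi$ is a polynomial of degree at most $i$.
Let $\pi\colon\Pbb^4\to\Pbb^4$ raise each coordinate to the $d$-th power.
Any $i+1$ coordinates are linearly independent on $V_i$, and $p\nmid d$.
Hence $\pi^{-1}(\Pbb(V_i))$ is a smooth complete intersection of dimension $i$, and in particular it is connected.
By Lagrange interpolation, $V_2$ is defined by $\sum c_iw_i=\sum c_ia_iw_i=0$, where $c_i=\prod_{j\neq i}(a_i-a_j)^{-1}$.
After rescaling the coordinates, we may therefore identify $X$ with $\pi^{-1}(\Pbb(V_2))$.
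Put $C=\pi^{-1}(\Pbb(V_1))$.

A point of $C$ has at most one zero coordinate, so coordinatewise multiplication defines a morphism
\[\psi\colon C\times C\to X.\]
It covers the finite surjection $\Pbb(V_1)\times\Pbb(V_1)\to\Pbb(V_2)$ given by multiplication of polynomials.
Thus $\psi$ is finite and surjective.
The group $D=\mu_d^5/\mu_d$ acts on $C$ and on $X$, and we have
\begin{equation}\label{eq:equivariance}
\psi(\gamma x,\gamma'y)=\gamma\gamma'\psi(x,y),\qquad\psi(x,y)=\psi(y,x).
\end{equation}

\textit{Step 1: eigenspaces.}
We index the characters of $D$ by the tuples $b\in\{0,\ldots,d-1\}^5$ such that $j(b)=(b_0+\cdots+b_4)/d$ is an integer.
Multiples of $b$ are reduced modulo $d$.
Let $\ell(b)$ be the number of non-zero entries of $b$, so that $j(b)+j(-b)=\ell(b)$.
The $b$-eigensheaf of $\pi_*\Ocal_{\Pbb^4}$ is $\Ocal(-j(b))$.
For $b\neq0$, this gives
\[\dim H^1(C,\Ocal_C)_b=j(b)-1,\qquad\dim H^2(X,\Ocal_X)_b=\binom{j(b)-1}{2}.\]
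Let $N_j$ be the number of tuples with $\ell(b)=5$ and $j(b)=j$.
Then $N_1=N_4=\binom{d-1}{4}$ and $N_2=N_3$.
The number of tuples with $\ell(b)=4$ and $j(b)=3$ is $5\binom{d-1}{3}$.
Hence
\begin{equation}\label{eq:genus}
g=3N_1+N_2+5\binom{d-1}{3}.
\end{equation}

Let $L_b$ be the $b$-eigenspace of $H^1_{\crys}(C/W)$.
By the above and Serre duality, $L_0=0$, and $L_b$ has rank $\ell(b)-2$ for $b\neq0$.
The map $\psi^*$ is injective on rational crystalline cohomology.
By \eqref{eq:equivariance} and the K\"unneth formula, it embeds the $b$-eigenspace of $H^2_{\crys}(X/W)[1/p]$ into $\bigwedge^2L_b[1/p]$ for $b\neq0$.
The eigenspace for $b=0$ embeds into the sum of the K\"unneth components $H^2\otimes H^0$ and $H^0\otimes H^2$, and so has slope $1$.

\textit{Step 2: slopes.}
The crystalline Frobenius $F$ maps $L_b$ to $L_{pb}$.
Since $p^e\equiv-1\pmod d$, the operator $F^{2e}$ preserves each $L_b$.
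By the slopes of $L_b$ we mean the slopes of $F^{2e}$, divided by $2e$.
The map $F^e$ shows that $L_b$ and $L_{-b}$ have the same slopes, and Poincar\'e duality pairs these two spaces.
The slopes of $L_b$ are therefore symmetric under $\lambda\mapsto1-\lambda$.

If $\ell(b)\leq4$, it follows that $\bigwedge^2L_b$ is zero or has slope $1$.
If $\ell(b)=5$, the slopes of $L_b$ are $\lambda_b,\frac12,1-\lambda_b$ for some $\lambda_b\leq\frac12$.
The slopes of $\bigwedge^2L_b$ are then $\frac12+\lambda_b,1,\frac32-\lambda_b$.
Consequently, the slopes $\lambda$ of $H^2_{\crys}(X/W)[1/p]$ satisfy
\begin{equation}\label{eq:slopes}
\sum_{\lambda<1}(1-\lambda)\leq\sum_{\ell(b)=5}\Bigl(\frac12-\lambda_b\Bigr)=N_1+N_2-\sum_{\ell(b)=5}\lambda_b.
\end{equation}

\textit{Step 3: divisibility of Frobenius.}
If $j(b)=1$, then $H^1(C,\Ocal_C)_b=0$.
In this case $L_b/p$ lies in the subspace $H^0(C,\Omega^1_C)$ of the de Rham cohomology, which is killed by Frobenius.
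So $F$ is divisible by $p$ on $L_b$.
For $\ell(b)=5$, we deduce
\[\lambda_b\geq\frac{1}{2e}\,\#\{0\leq i<2e\mid j(p^ib)=1\}.\]
Multiplication by $p$ permutes the tuples with $\ell(b)=5$.
Summing over them gives $\sum_{\ell(b)=5}\lambda_b\geq N_1$.
Thus the right-hand side of \eqref{eq:slopes} is at most $N_2$, and the proposition follows from \eqref{eq:genus} and Lemma \ref{lem:u} (3).
\end{proof}

\begin{theorem}\label{thm:ci}
If $d=p^e+1\geq33$, then the conclusions of Proposition \ref{prop:negative} hold for $X$ with $r=1$.
\end{theorem}
\begin{proof}
Let $S$ be the space of pairs of forms of degree $d$ in five variables which define smooth surfaces, so that $m=2\binom{d+4}{4}$.
Let $\Gamma=\GL_5\times\GL_2$.
Conditions (a) and (b) hold by Lemma \ref{lem:ci}.

The stabilizer of the equations of $X$ in $\Gamma(k)$ maps to the finite group $\Aut(X)$.
For an element of the kernel, the component in $\GL_5$ is scalar, and it determines the component in $\GL_2$.
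The stabilizer thus has dimension one, and $\dim O=28$.
By Proposition \ref{prop:lower bound},
\begin{align*}
u(X)-(m-\dim O)&\geq3\binom{d-1}{4}+5\binom{d-1}{3}-2\binom{d+4}{4}+28\\
&=\frac{d^2(d^2-30d-85)-30d+576}{24}.
\end{align*}
For $d\geq33$ we have $d^2-30d-85\geq14$, so this number is positive.
This is condition (c).
\end{proof}

\end{document}
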